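\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Pot}{\mathrm{Pot}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\MPW}{\mathrm{MPW}}
\newcommand{\Ep}{\mathrm{E}_{p}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\axiom}[2]{\smallskip\noindent\textbf{#1.}\ #2\par\smallskip}

\title{Random partitions, potential, and the MPW solution:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The potential of a game, whose differences are the Shapley payoffs, is the
expected total worth of the blocks of a random partition. Casajus, Funaki, and
Huettner (2024, Games Econ.\ Behav.\ 147, 88--106) showed that only one
extension of this fact to games with externalities is compatible with the null
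player property, and that this extension leads to the MPW solution. We give a
short and self-contained proof of their theorem. Games in which a single
coalition is productive express the solution in terms of the random partition.
The null player property then says how the probability of a partition changes
when one player splits off, and this identifies the Ewens distribution. The
uniqueness argument does not need the assumption that the random partition
generates the potential for games without externalities.
\end{abstract}

\section{Introduction}

The Shapley value \citep{shapley1953} can be recovered from one number per game.
\citet{HM1989} call this number the \emph{potential} and show that a player's
payoff is the amount by which it drops when the player leaves.
\citet{casajus2014} gives the potential a probabilistic meaning: draw a partition
of the players from the Ewens distribution, add up the worths of its blocks, and
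take the expectation.

This recipe still makes sense for games with externalities (\emph{TUX games}),
in which the worth of a coalition depends on how the outsiders are partitioned
\citep{TL1963}. What it means for a player to leave such a game, however, is a
modelling choice. \citet{DEK2010} describe this choice by a \emph{restriction
operator}, and they attach a potential and a solution to every operator for
which the order of departures is immaterial.

\citet{CFH2024} ask when such a potential is the expected accumulated worth of a
random partition. Their main theorem states that, if null games stay null and
the solution satisfies the null player property or monotonicity, then the random
partition, the operator, and the solution are all unique. The solution is the
\emph{MPW solution} of \citet{MPW2007}, which goes back to \citet{feldman1996}.
Their proof determines the operator by an induction on the number of players. It
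determines the random partition by a second induction, which inverts a matrix at
each step. A third induction reruns both arguments in order to dispense with a
positivity assumption.

In this paper, we prove the theorem by evaluating the hypotheses on three simple
games. The first game gives a formula for the solution, and the second one gives
a formula for the operator. The third game shows that a partition becomes $s$
times less likely when a player splits off from $s$ companions, which determines
the random partition. The key is to find the solution before the operator,
because its formula involves no division by probabilities.

Section~\ref{sec:pre} collects the definitions. Section~\ref{sec:res} states the
results, ending with the main theorem (Theorem~\ref{thm:main}). In
Section~\ref{sec:dis}, we say which ingredients come from earlier work and answer
a question of \citet{CFH2024} on positivity. Section~\ref{sec:con} concludes. The
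proofs are given in the appendix and use no outside result.

\section{Preliminaries}\label{sec:pre}

We fix a finite \textbf{universe of players} $\mathbf{U}$. Definitions and
properties refer to all player sets $N\subseteq\mathbf{U}$. The sizes of
$N,M,S,B$ are written $n,m,s,b$.

\subsection{The potential is a weighted sum of worths}

A \textbf{TU game} on $N$ is a function $v:2^{N}\to\mathbb{R}$ with
$v(\emptyset)=0$. Its restriction to the subsets of $N\setminus\{i\}$ is denoted
by $v_{-i}$. For $\emptyset\neq S\subseteq N$, put
\[
\alpha_{N}(S):=\frac{(s-1)!\,(n-s)!}{n!}.
\]
The \textbf{Shapley value} and the \textbf{potential} of $v$ are\footnote{%
\citet{HM1989} define the potential recursively: it is zero for $N=\emptyset$,
and $\sum_{i\in N}[\Pot(v)-\Pot(v_{-i})]=v(N)$. Their formula \eqref{eq:pot}
solves this recursion because $n\alpha_{N}(N)=1$ and
$n\alpha_{N}(S)=(n-s)\alpha_{N\setminus\{i\}}(S)$ for $i\in N\setminus S$.}
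\begin{align}
\Sh_{i}(v)&:=\sum_{S\subseteq N\setminus\{i\}}\alpha_{N}(S\cup\{i\})
\bigl[v(S\cup\{i\})-v(S)\bigr],\label{eq:sh}\\
\Pot(v)&:=\sum_{\emptyset\neq S\subseteq N}\alpha_{N}(S)\,v(S).\label{eq:pot}
\end{align}

Let $\Pi(N)$ be the set of \textbf{partitions} of $N$, with
$\Pi(\emptyset)=\{\emptyset\}$. Deleting the players of $T$ from $\tau\in\Pi(N)$,
and discarding empty blocks, gives $\tau_{-T}\in\Pi(N\setminus T)$. We abbreviate
$\tau_{-\{i\}}$ by $\tau_{-i}$. For $i\in N$ and $\pi\in\Pi(N\setminus\{i\})$,
the partitions $\tau\in\Pi(N)$ with $\tau_{-i}=\pi$ are the partitions
$\pi_{+i\leadsto B}$, $B\in\pi\cup\{\emptyset\}$, in which $i$ joins the block
$B$ or, for $B=\emptyset$, stays alone.

A \textbf{random partition} $p$ specifies a probability distribution $p_{N}$ on
$\Pi(N)$ for each $N$. The \textbf{Ewens distribution} with parameter one
\citep{ewens1972} is
\[
p_{N}^{\star}(\pi):=\frac{1}{n!}\prod_{B\in\pi}(b-1)!.
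\]
These numbers add up to one, since the product counts the permutations of $N$
whose orbits are the blocks of $\pi$. For $\pi\in\Pi(N\setminus\{i\})$ and
$B\in\pi$, the definition gives the rule of the \emph{Chinese restaurant process}
\citep{aldous1985},
\begin{equation}
p_{N}^{\star}(\pi_{+i\leadsto\emptyset})=\frac{1}{n}\,p_{N\setminus\{i\}}^{\star}(\pi)
\qquad\text{and}\qquad
p_{N}^{\star}(\pi_{+i\leadsto B})=\frac{b}{n}\,p_{N\setminus\{i\}}^{\star}(\pi).
\label{eq:crp}
\end{equation}

\subsection{Games with externalities and restriction operators}

The \textbf{embedded coalitions} of $N$ form the set
$\EC(N):=\{(S,\tau)\mid S\subseteq N,\ \tau\in\Pi(N\setminus S)\}$. A
\textbf{TUX game} on $N$ is a function $w:\EC(N)\to\mathbb{R}$ with
$w(\emptyset,\cdot)=0$. TU games are identified with the TUX games that do not
depend on $\tau$. The \textbf{null game} $\mathbf{0}^{N}$ is identically zero.

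A \textbf{solution} $\varphi$ maps each TUX game on $N$ to a vector in
$\mathbb{R}^{N}$. The \textbf{MPW solution} is
\[
\MPW(w):=\Sh(\bar v_{w}^{\star}),\qquad\text{where}\qquad
\bar v_{w}^{\star}(S):=\sum_{\tau\in\Pi(N\setminus S)}
p_{N\setminus S}^{\star}(\tau)\,w(S,\tau).
\]
The \textbf{marginal contributions} of player $i$ in $w$ are the numbers
\[
w(S\cup\{i\},\tau_{-i})-w(S,\tau),\qquad
S\subseteq N\setminus\{i\},\ \tau\in\Pi(N\setminus S).
\]
If they all vanish, $i$ is a \textbf{null player}. We consider two properties of
solutions, the second of which is taken from \citet{CS2008}.

\axiom{Null player, NP}{If $i$ is a null player in $w$, then $\varphi_{i}(w)=0$.}

\axiom{Monotonicity, M}{If $w$ and $z$ are games on $N$ and each marginal
contribution of $i$ in $w$ is at least the corresponding one in $z$, then
$\varphi_{i}(w)\geq\varphi_{i}(z)$.}

A \textbf{restriction operator} $r$ \citep{DEK2010} assigns to each TUX game $w$
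on $N$ and each $i\in N$ a TUX game $w_{-i}^{r}$ on $N\setminus\{i\}$, subject to
the first of the following conditions. It need not be linear.

\axiom{Restriction, RES}{For each $(S,\pi)\in\EC(N\setminus\{i\})$, the worth
$w_{-i}^{r}(S,\pi)$ depends on $w$ only through the worths $w(S,\tau)$ with
$\tau_{-i}=\pi$.}

\axiom{Path independence, PI}{For distinct $i,j\in N$, the games
$(w_{-i}^{r})_{-j}^{r}$ and $(w_{-j}^{r})_{-i}^{r}$ coincide.}

\axiom{Preservation of null games, PNG}{Removing any $i\in N$ from
$\mathbf{0}^{N}$ gives $\mathbf{0}^{N\setminus\{i\}}$.}

Under \textbf{PI}, removing the players of $T$ in any order yields the same game
$w_{-T}^{r}$. The \textbf{auxiliary TU game}, the \textbf{$r$-potential}, and the
\textbf{$r$-Shapley value} are then defined by\footnote{\citet{DEK2010} introduce
$\Pot^{r}$ by the recursion
$\sum_{i\in N}[\Pot^{r}(w)-\Pot^{r}(w_{-i}^{r})]=w(N,\emptyset)$, starting from
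zero. The two definitions agree because $v_{w}^{r}(N)=w(N,\emptyset)$ and, by
\textbf{PI}, the auxiliary game of $w_{-i}^{r}$ is $(v_{w}^{r})_{-i}$.}
\[
v_{w}^{r}(S):=w_{-(N\setminus S)}^{r}(S,\emptyset),\qquad
\Pot^{r}(w):=\Pot(v_{w}^{r}),\qquad
\Sh^{r}(w):=\Sh(v_{w}^{r}).
\]

\section{Results}\label{sec:res}

The \textbf{expected accumulated worth} of a random partition $p$ in a TUX game
$w$ is
\[
\Ep(w):=\sum_{\pi\in\Pi(N)}p_{N}(\pi)\sum_{S\in\pi}w(S,\pi\setminus\{S\}).
\]
\citet{CFH2024} work with two conditions on $p$.

\axiom{Potential generating, GEN}{$\Ep$ and $\Pot$ agree on TU games.}

\axiom{Positivity, POS}{Each $p_{N}$ gives positive probability to every
partition of $N$.}

We first rewrite $\Ep$. We then see what $\Pot^{r}=\Ep$ implies for $r$, and
finally what \textbf{NP} implies for $p$.

\subsection{The expected accumulated worth is the potential of a TU game}

Let $p$ be any random partition. For $(S,\tau)\in\EC(N)$ with $S\neq\emptyset$,
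define
\begin{equation}
q(S,\tau):=\frac{p_{N}(\{S\}\cup\tau)}{\alpha_{N}(S)}
\qquad\text{and}\qquad
\bar v_{w}^{p}(S):=\sum_{\tau\in\Pi(N\setminus S)}q(S,\tau)\,w(S,\tau),
\label{eq:q}
\end{equation}
and let $\bar v_{w}^{p}(\emptyset):=0$. The pair $(S,\tau)$ determines $N$, so
$q$ needs no subscript. Collecting the terms of $\Ep(w)$ by coalition gives
\begin{equation}
\Ep(w)=\sum_{\emptyset\neq S\subseteq N}\alpha_{N}(S)\,\bar v_{w}^{p}(S)
=\Pot(\bar v_{w}^{p}).\label{eq:Ep}
\end{equation}
Comparing coefficients with \eqref{eq:pot}, we see that \textbf{GEN} holds if and
only if $\sum_{\tau\in\Pi(N\setminus S)}q(S,\tau)=1$ whenever
$\emptyset\neq S\subseteq N$. For $N=S$, this condition reads $q(S,\emptyset)=1$.

For the Ewens distribution, cancelling factorials in \eqref{eq:q} yields
\begin{equation}
q(S,\tau)=p_{N\setminus S}^{\star}(\tau)\qquad\text{if }p=p^{\star}.
\label{eq:qstar}
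\end{equation}
Hence $p^{\star}$ satisfies \textbf{GEN}, which is the result of
\citet{casajus2014}, and $\bar v_{w}^{p^{\star}}=\bar v_{w}^{\star}$.

\subsection{The random partition determines the solution and the subgames}

By \eqref{eq:Ep}, the requirement $\Pot^{r}=\Ep$ says that the TU games
$v_{w}^{r}$ and $\bar v_{w}^{p}$ have the same potential. Our key lemma shows
that they are the same game. It assumes nothing about $p$.

\begin{lemma}\label{lem:key}
Let $p$ be a random partition, and let $r$ be a restriction operator that
satisfies \textbf{PI}, \textbf{PNG}, and $\Pot^{r}=\Ep$. For every TUX game $w$
on $N$, the following hold.

(i) $v_{w}^{r}=\bar v_{w}^{p}$.

(ii) For all $i\in N$ and $(S,\pi)\in\EC(N\setminus\{i\})$ with
$S\neq\emptyset$,
\begin{equation}
q(S,\pi)\,w_{-i}^{r}(S,\pi)=
\sum_{\tau\in\Pi(N\setminus S):\,\tau_{-i}=\pi}q(S,\tau)\,w(S,\tau).
\label{eq:push}
\end{equation}
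\end{lemma}

In words, once worths are weighted by $q$, removing a player amounts to summing
over this player's possible positions. If $p$ is positive, we can divide
\eqref{eq:push} by $q(S,\pi)$ and use it to \emph{define} an operator $r^{p}$.
The factors $\alpha$ then combine to $n/(n-s)$, so $r^{p}$ is the operator in
Definition~6 of \citet{CFH2024}.\footnote{Numbers of statements refer to the
arXiv version of that paper.} We obtain their first main result.

\begin{theorem}[\citealp{CFH2024}, Theorem 7]\label{thm:rp}
If $p$ satisfies \textbf{POS} and \textbf{GEN}, then $r^{p}$ is the one and only
restriction operator $r$ with \textbf{PI}, \textbf{PNG}, and $\Pot^{r}=\Ep$.
\end{theorem}

By \eqref{eq:qstar} and by \eqref{eq:crp} for the player set $N\setminus S$, the
operator $r^{\star}:=r^{p^{\star}}$ is
\begin{equation}
w_{-i}^{r^{\star}}(S,\pi)=\frac{1}{n-s}\Bigl(w(S,\pi_{+i\leadsto\emptyset})
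+\sum_{B\in\pi}b\,w(S,\pi_{+i\leadsto B})\Bigr).\label{eq:rstar}
\end{equation}

\subsection{The null player property determines the random partition}

Lemma~\ref{lem:key}~(i) reduces the study of $\Sh^{r}$ to that of the solution
$\Sh^{p}(w):=\Sh(\bar v_{w}^{p})$, which no longer mentions an operator. Written
out, this is the \textbf{$p$-Shapley value} of \citet{CFH2024}. Note that
$\Sh^{p^{\star}}=\MPW$.

\begin{proposition}[\citealp{CFH2024}, Proposition 12 and Corollary 13]
\label{pro:np}
For any random partition $p$, the following are equivalent: (i) $p=p^{\star}$;
(ii) $\Sh^{p}$ satisfies \textbf{M}; (iii) $\Sh^{p}$ satisfies \textbf{NP}.
\end{proposition}

The main theorem follows by putting these three statements together.

\begin{theorem}\label{thm:main}
(i) The random partition $p^{\star}$ satisfies \textbf{GEN}. The restriction
operator $r^{\star}$ satisfies \textbf{PI}, \textbf{PNG}, and
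$\Pot^{r^{\star}}=\mathrm{E}_{p^{\star}}$. The solution $\Sh^{r^{\star}}$ equals
$\MPW$ and satisfies both \textbf{NP} and \textbf{M}.

(ii) Conversely, let $p$ be any random partition, and let $r$ be a restriction
operator with \textbf{PI}, \textbf{PNG}, and $\Pot^{r}=\Ep$. If $\Sh^{r}$
satisfies \textbf{NP} or \textbf{M}, then $p=p^{\star}$ and $r=r^{\star}$.
\end{theorem}

This is Theorem~14 of \citet{CFH2024}, except that their uniqueness statement
also assumes \textbf{GEN}. Here, \textbf{GEN} is a consequence of the other
hypotheses.

\section{Discussion}\label{sec:dis}

\subsection{What is taken from earlier work}

The only earlier proof of the main theorem that we know of is the original one.
The later paper of \citet{CFH2025} takes $r^{\star}$ as given and derives other
characterizations of the MPW solution from it.

Two of our three games appear in \citet{CFH2024}: the one used for
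Lemma~\ref{lem:key}~(ii) and the one used for Proposition~\ref{pro:np}. So do
the linear equations that the latter produces, and the passage from \textbf{M}
to \textbf{NP}. Applying the Shapley value to weighted averages of worths is the
average approach of \citet{MPW2007}, who also show that the MPW solution
satisfies \textbf{NP} and \textbf{M}. Its link to the Chinese restaurant process
is developed by \citet{SMW2018}. Identity \eqref{eq:qstar} is a form of the
conditional independence of the Ewens distribution \citep{kingman1978}, which
\citet{SM2020} use to characterize the MPW solution.

Our proof departs from the original in two places. First, we establish
Lemma~\ref{lem:key}~(i) directly, without knowing the operator and without
positivity. This makes both inductions on the number of players unnecessary.
Second, we solve the null player equations explicitly, by expressing each unknown
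through the sum of all of them. This replaces the induction on the number of
blocks and the appeal to diagonally dominant matrices \citep{taussky1949}.

\subsection{Random partitions that are not positive}

\citet[Section~3.3]{CFH2024} leave open whether an operator as in
Theorem~\ref{thm:rp} exists when \textbf{POS} fails and $|\mathbf{U}|>4$.
Equation \eqref{eq:push} settles this. The answer is not needed for
Theorem~\ref{thm:main}.

\begin{proposition}\label{pro:pos}
Let $p$ satisfy \textbf{GEN}. A restriction operator $r$ with \textbf{PI},
\textbf{PNG}, and $\Pot^{r}=\Ep$ exists if and only if
\begin{equation}
p_{N}(\tau)>0\ \Longrightarrow\ p_{N\setminus\{i\}}(\tau_{-i})>0
\qquad\text{for all }N\subseteq\mathbf{U},\ i\in N,\ \tau\in\Pi(N).
\label{eq:supp}
\end{equation}
\end{proposition}

Both cases occur whenever $|\mathbf{U}|>4$. Take
$\{1,2,3,4\}\subseteq M\subseteq\mathbf{U}$, and consider the partitions
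\[
12|34,\qquad 1|2|3|4,\qquad 12|3|4,\qquad 1|2|34,
\]
each completed by the singletons of the remaining players of $M$. Under
$p_{M}^{\star}$, each has probability $1/m!$. Give the first two probability $0$
and the last two probability $2/m!$, and keep all other probabilities of
$p^{\star}$. Every coalition is a block with the same probability as before, so
\textbf{GEN} still holds. If $M=\mathbf{U}$, then \eqref{eq:supp} holds. If
$i\in\mathbf{U}\setminus M$, then it fails for the partition of $M\cup\{i\}$ into
singletons.

\section{Conclusion}\label{sec:con}

A restriction operator never mixes the worths of different coalitions. An
identity between potentials can therefore be read one coalition at a time, and
it determines the whole auxiliary game. After this observation, the
characterization of the MPW solution by \citet{CFH2024} comes down to one short
computation with a null player.

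\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:key}}

By \textbf{RES}, and by comparison with the null game using \textbf{PNG}, we
have:
\begin{quote}
($\dagger$) The worth $w_{-i}^{r}(S,\pi)$ depends only on the worths $w(S,\tau)$
with $\tau_{-i}=\pi$, and it is zero if they are all zero.
\end{quote}

(i) Apply ($\dagger$) once for each player outside $S$. This shows that
$v_{w}^{r}(S)$ depends only on the worths $w(S,\cdot)$ and is zero if they are
all zero. Now fix $S\neq\emptyset$. Let $z$ agree with $w$ at the embedded
coalitions $(S,\cdot)$ and be zero elsewhere. Then $v_{z}^{r}$ agrees with
$v_{w}^{r}$ at $S$ and is zero at all other coalitions. Hence
\[
\alpha_{N}(S)\,v_{w}^{r}(S)\overset{\eqref{eq:pot}}{=}\Pot^{r}(z)=\Ep(z)
\overset{\eqref{eq:Ep}}{=}\alpha_{N}(S)\,\bar v_{w}^{p}(S),
\]
and $\alpha_{N}(S)>0$ gives the claim.

(ii) This time, let $z$ agree with $w$ at the embedded coalitions $(S,\tau)$ with
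$\tau_{-i}=\pi$ and be zero elsewhere. By ($\dagger$), the game $y:=z_{-i}^{r}$
agrees with $w_{-i}^{r}$ at $(S,\pi)$ and is zero elsewhere. By \textbf{PI}, we
may remove $i$ first when computing $v_{z}^{r}(S)$, so
$v_{y}^{r}(S)=v_{z}^{r}(S)$. By (i), this means
$\bar v_{y}^{p}(S)=\bar v_{z}^{p}(S)$, which is \eqref{eq:push}.\qed

\subsection{Proof of Theorem \ref{thm:rp}}

\emph{Existence:} \textbf{RES} and \textbf{PNG} for $r^{p}$ can be read off
\eqref{eq:push}. Let $y$ arise from $w$ by removing the players of $T$ one at a
time, in some order. Using \eqref{eq:push} at each step, we get
\begin{equation}
q(S,\pi)\,y(S,\pi)=\sum_{\tau\in\Pi(N\setminus S):\,\tau_{-T}=\pi}
q(S,\tau)\,w(S,\tau)\label{eq:pushT}
\end{equation}
for all $(S,\pi)\in\EC(N\setminus T)$ with $S\neq\emptyset$. The right-hand side
does not involve the order, and $q(S,\pi)>0$. This proves \textbf{PI}. Now take
$T=N\setminus S$. Since \textbf{GEN} gives $q(S,\emptyset)=1$, equation
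\eqref{eq:pushT} becomes $v_{w}^{r^{p}}(S)=\bar v_{w}^{p}(S)$. Thus
$\Pot^{r^{p}}=\Ep$ by \eqref{eq:Ep}.

\emph{Uniqueness:} By Lemma~\ref{lem:key}~(ii), any such $r$ obeys the equation
that defines $r^{p}$.\qed

\subsection{Proof of Proposition \ref{pro:np}}

(i) $\Rightarrow$ (ii) Let $S\subseteq N\setminus\{i\}$. By \eqref{eq:crp} for
the player set $N\setminus S$, the probabilities
$p_{N\setminus S}^{\star}(\tau)$ with $\tau_{-i}=\pi$ add up to
$p_{N\setminus(S\cup\{i\})}^{\star}(\pi)$. Therefore
\[
\bar v_{w}^{\star}(S\cup\{i\})-\bar v_{w}^{\star}(S)
=\sum_{\tau\in\Pi(N\setminus S)}p_{N\setminus S}^{\star}(\tau)
\bigl[w(S\cup\{i\},\tau_{-i})-w(S,\tau)\bigr].
\]
By \eqref{eq:sh}, $\Sh_{i}^{p^{\star}}(w)$ is thus a combination of the marginal
contributions of $i$ with fixed non-negative coefficients.

(ii) $\Rightarrow$ (iii) A null player has the same marginal contributions in $w$
as in $\mathbf{0}^{N}$. Using \textbf{M} in both directions gives
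$\Sh_{i}^{p}(w)=\Sh_{i}^{p}(\mathbf{0}^{N})=0$.

(iii) $\Rightarrow$ (i) Fix $i\in N$ and $\pi\in\Pi(N\setminus\{i\})$. Write
$x_{B}:=p_{N}(\pi_{+i\leadsto B})$ for $B\in\pi\cup\{\emptyset\}$, and let $x$ be
the sum of these numbers. For $S\in\pi$, put $\rho:=\pi\setminus\{S\}$. Let $z$
equal $1$ at $(S\cup\{i\},\rho)$ and at every $(S,\tau)$ with $\tau_{-i}=\rho$,
and let it equal $0$ elsewhere. Each marginal contribution of $i$ in $z$ is $1-1$
or $0-0$, so $i$ is a null player. By \eqref{eq:q},
\[
\bar v_{z}^{p}(S\cup\{i\})=\frac{x_{S}}{\alpha_{N}(S\cup\{i\})},\qquad
\bar v_{z}^{p}(S)=\frac{x-x_{S}}{\alpha_{N}(S)},
\]
and $\bar v_{z}^{p}$ is zero at all other coalitions. As
$\alpha_{N}(S\cup\{i\})/\alpha_{N}(S)=s/(n-s)$, \textbf{NP} and \eqref{eq:sh}
give
\[
0=\Sh_{i}^{p}(z)=x_{S}-\frac{s}{n-s}\,(x-x_{S}),
\qquad\text{that is,}\qquad x_{S}=\frac{s}{n}\,x.
\]
The block sizes of $\pi$ add up to $n-1$, which leaves $x_{\emptyset}=x/n$. Hence
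\[
p_{N}(\pi_{+i\leadsto S})=s\,p_{N}(\pi_{+i\leadsto\emptyset})
\qquad\text{for all }i\in N,\ \pi\in\Pi(N\setminus\{i\}),\ S\in\pi.
\]
Start from any $\tau\in\Pi(N)$ and split off players one at a time until only
singletons remain. A block of size $b$ contributes the factors $b-1,\dots,1$, so
\[
p_{N}(\tau)=p_{N}\bigl(\{\{j\}\mid j\in N\}\bigr)\prod_{B\in\tau}(b-1)!.
\]
Thus $p_{N}$ is proportional to $p_{N}^{\star}$. Both are probability
distributions, so they are equal.\qed

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Existence:} The random partition $p^{\star}$ is positive, and it satisfies
\textbf{GEN} by \eqref{eq:qstar}. Theorem~\ref{thm:rp} gives the three properties
of $r^{\star}$. Lemma~\ref{lem:key}~(i) gives
$\Sh^{r^{\star}}=\Sh^{p^{\star}}=\MPW$, and Proposition~\ref{pro:np} gives
\textbf{NP} and \textbf{M}.

\emph{Uniqueness:} By Lemma~\ref{lem:key}~(i), we have $\Sh^{r}=\Sh^{p}$.
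Proposition~\ref{pro:np} now gives $p=p^{\star}$, and Theorem~\ref{thm:rp},
applied to $p^{\star}$, gives $r=r^{\star}$.\qed

\subsection{Proof of Proposition \ref{pro:pos}}

\emph{Necessity:} Let $p_{N}(\tau)>0$ and $i\in N$. If $\tau=\{N\}$, then
$\tau_{-i}$ has probability $1$ for $n=1$, and probability $1/(n-1)$ for $n>1$ by
\textbf{GEN}. Otherwise, pick $S\in\tau$ with $i\notin S$ and put
$\pi:=\tau_{-i}\setminus\{S\}$. Apply \eqref{eq:push} to the game that equals $1$
at $(S,\tau\setminus\{S\})$ and $0$ elsewhere. The right-hand side is positive.
Hence $q(S,\pi)>0$, that is, $p_{N\setminus\{i\}}(\tau_{-i})>0$.

\emph{Sufficiency:} Define $w_{-i}^{r}(S,\pi)$ by \eqref{eq:push} if
$q(S,\pi)>0$, and as $0$ otherwise. This operator satisfies \textbf{RES} and
\textbf{PNG}. If $q(S,\pi)=0$, then both sides of \eqref{eq:push} vanish by
\eqref{eq:supp}. So \eqref{eq:push} holds throughout, and so does
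\eqref{eq:pushT}. For $T\neq\emptyset$, the worth $y(S,\pi)$ is determined by
\eqref{eq:pushT} if $q(S,\pi)>0$, and it is $0$ otherwise. In neither case does it
depend on the order of removal, which proves \textbf{PI}. Finally,
$\Pot^{r}=\Ep$ follows from \eqref{eq:pushT} as in the proof of
Theorem~\ref{thm:rp}.\qed

\end{document}
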